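\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Lc}{\Lambda^{\circ}}
\newcommand{\PHP}{\mathrm{P}_{\mathrm{PHP}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Selflessness for linear groups via limits of least rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Vigdorovich's theorem that simplicity, selflessness and triviality of the amenable radical are equivalent conditions for the reduced $C^*$-algebra of a nontrivial linear group. Ozawa's criterion is verified by linear algebra over local fields, without the structure theory of algebraic groups or the Tits alternative. The argument extends to subdirect products and to twisted algebras.
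\end{abstract}

\maketitle

\section{Introduction}

The reduced $C^*$-algebra $C_r^*(\Gamma)$ of a discrete group $\Gamma$ is the closed linear span of the left translation operators $\lambda(g)$ on $\ell^2(\Gamma)$. For $\Gamma\ne\{e\}$ it is called \emph{selfless}, following Robert \cite{Rob25}, if the diagonal embedding into some norm ultrapower $C_r^*(\Gamma)^{\mathcal U}$ extends to a trace-preserving embedding
\[
C_r^*(\Gamma*\mathbb Z)\hookrightarrow C_r^*(\Gamma)^{\mathcal U}.
\]
In that case $C_r^*(\Gamma)$ is simple and has a unique tracial state, strict comparison and stable rank one \cite[Theorem~3.1]{Rob25}. This is how strict comparison was established for free groups in \cite{AGKP}.

It is not known whether $C_r^*(\Gamma)$ is selfless whenever it is simple \cite[Problem~XCI]{STW}. Vigdorovich settled the question for \emph{linear} groups, that is, for subgroups of $\GL_d(k)$ with $k$ an arbitrary field.

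\begin{thm}[{\cite[Theorem~1.2]{Vig}}]\label{thm:main}
Let $\Gamma$ be a nontrivial linear group. Each of these conditions implies the other three:
\begin{enumerate}
\item selflessness of $C_r^*(\Gamma)$;
\item simplicity of $C_r^*(\Gamma)$;
\item uniqueness of the tracial state on $C_r^*(\Gamma)$;
\item triviality of every amenable normal subgroup of $\Gamma$.
\end{enumerate}
\end{thm}

The equivalence of (2), (3) and (4) was known from \cite{BKKO}, and the substance of the theorem is $(4)\Rightarrow(1)$. This is proved in \cite{Vig} by verifying Ozawa's property $\PHP$ (Definition~\ref{def:php}). First, the Tits alternative and a bound on torsion are used to exhaust $\Gamma$ by finitely generated groups with trivial amenable radical. Each of these is embedded in a product of semisimple groups over local fields, and acts on a flag space defined by restricted roots and the Cartan projection. Proximal elements are supplied by \cite{BQ}, and non-transversal flags are controlled by a uniform Noetherian bound. Bell's theorem on finite-index subgroups \cite{Bell}, which rests on \cite{Rob26}, now allows one to assume in that argument that the Zariski closure is connected, but it leaves the other steps in place.

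The purpose of this paper is to verify $\PHP$ without these tools. The same proof gives a more general statement.

\begin{thm}\label{thm:general}
Let $\Gamma\neq\{e\}$ be a group. Suppose that for each normal subgroup $N\ne\{e\}$ there is a homomorphism $\rho:\Gamma\to\GL_d(k)$, for some $d$ and some field $k$, such that $\rho(N)$ is not amenable. Then $\Gamma$ has property $\PHP$.
\end{thm}

This covers every nontrivial subdirect product, finite or infinite, of linear groups with trivial amenable radical.

Two observations account for the simplification. The first is that $\PHP$ concerns one finite set $F\subset\Gamma$ at a time. We may therefore work in a finitely generated subgroup, and with an action of it, in which only the nonidentity elements of $F^{-1}F$ are required to act nontrivially. The second is that the flag space can be replaced by the images of those nonzero limits of rescaled group elements that have the least possible rank. By minimality, every limit is either zero or injective on such an image. This yields contraction, and it reduces general position to counting dimensions of subspaces. Together with a determinant, minimality also shows that the given elements act nontrivially. The results quoted in the proof of $(4)\Rightarrow(1)$ are Ozawa's criterion and a field embedding lemma of Breuillard and Gelander, both of which are also used in \cite{Vig}, and Burnside's theorem on irreducible matrix algebras.

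Several ingredients are borrowed. Limits of least rank and their images are classical in the study of random matrix products; see \cite{GM}, and the proximal dimension and limit set in \cite[Chapter~4]{BQ}. Multiplying generically in order to contract several representations at once is a device found in \cite{AMS}, and the passage to a local field goes back to Tits \cite{Tits}. The concluding ping-pong with translates in general position follows Ozawa's treatment of $\mathrm{PSL}_d(\mathbb R)$ \cite[\S8]{Oza} and its extension in \cite[\S4]{Vig}.

Finally, we recover the $S$-adic and twisted results \cite[Theorems~1.3 and~1.4]{Vig}. The unboundedness assumption made there is not needed.

\begin{thm}\label{thm:twisted}
The algebra $C_r^*(\Gamma,\omega)$ is completely selfless, in the sense of \cite{Oza}, for every $\Gamma$ as in Theorem~\ref{thm:general} and every $\omega\in Z^2(\Gamma,\mathbb T)$. This applies in particular to any $\Gamma\le\prod_{v\in S}\bG_v(\K_v)$ with Zariski dense projections, where $S\neq\emptyset$ and each $\bG_v$ is a connected adjoint $\K_v$-simple group over a local field $\K_v$.
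\end{thm}

\section{Notations and preliminaries}\label{sec:prelim}

All representations are finite-dimensional. Let $\Lambda$ be a group with finitely many given representations, possibly over different fields. The \emph{Zariski topology} on $\Lambda$ is the coarsest one making each of them continuous for the Zariski topology of its general linear group. Translations and inversion are homeomorphisms. The topology is Noetherian, being pulled back from a finite product of Noetherian spaces. It does not change if one of the fields $k$ is replaced by an extension $k'$, as one sees by expanding the coefficients of a polynomial in a basis of $k'$ over $k$. We recall the usual construction of the identity component.

\begin{lem}\label{lem:component}
Exactly one irreducible component $\Lc$ of $\Lambda$ contains $e$, and it is a normal subgroup of finite index.
\end{lem}

\begin{proof}
There are finitely many components, so some point lies on only one of them. By translation, so does every point. Hence $g\Lc=\Lc$ if and only if $g\in\Lc$. Thus $\Lc$ is a stabilizer for the action of $\Lambda$ on the finite set of components. It is normal because conjugations are homeomorphisms fixing $e$.
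\end{proof}

A condition holds for \emph{generic} $s$ if it holds on a non-empty Zariski open subset of $\Lc$. By irreducibility, finitely many such conditions can be met simultaneously. For example, let $V$ be an irreducible $\Lc$-submodule of one of the representations, and let $U\ne0$ and $U'\neq V$ be subspaces of $V$. Then
\begin{equation}\label{eq:generic}
sU\not\subset U'\quad\text{and}\quad s^{-1}U\not\subset U'\qquad\text{for generic }s.
\end{equation}
Indeed, each condition is open, and each holds for some $s$ because $\Lc U$ spans $V$. From now on, topological terms without the word ``Zariski'' refer to the topologies of local fields.

Let $V\ne 0$ be a finite-dimensional space over a local field. We fix a basis and let $\|q\|$ be the largest absolute value of an entry of $q\in\End(V)$. A sequence $(g_m)$ in $\GL(V)$ \emph{converges projectively} to $p\in\End(V)$ if $p\ne0$ and $c_mg_m\to p$ for some scalars $c_m$. Dividing by a largest entry shows that every sequence has a projectively convergent subsequence. The Grassmannian $\Gr_r(V)$ is compact and metrizable, and
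\begin{equation}\label{eq:continuity}
(q,E)\mapsto qE\quad\text{is continuous on the open set where $q|_E$ is injective}
\end{equation}
in $\End(V)\times\Gr_r(V)$. In particular $q\mapsto\im q$ is continuous on the operators of rank $r$.

Local fields will come from the following lemma.

\begin{fact}[{\cite[Lemma~2.1]{BG}}]\label{fact:BG}
Given an infinite subset of a finitely generated integral domain $R$, one can embed $R$ in a local field so that this subset becomes unbounded.
\end{fact}

\section{Geometry of limit sets}\label{sec:geometry}

The following data are fixed in this section and the next. Let $\Lambda$ be a group, let $F\subset\Lambda$ be finite with $|F|\ge2$, and put $A=F^{-1}F\setminus\{e\}$. For each $a\in A$ let $W_a$ be an irreducible representation of $\Lambda$ over a local field $\K_a$. Let $\Lc$ be the identity component for these representations, let $N_a$ be the normal closure of $a$ in $\Lambda$, and put $H_a=N_a\cap\Lc$. We assume that
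\begin{equation}\label{eq:standing}
[H_a,H_a]\text{ has unbounded image in }\End(W_a)\text{ for every }a\in A.
\end{equation}

In each $W_a$ choose an irreducible $\Lc$-submodule, and let $\cV_a$ be the set of its $\Lambda$-translates. By Lemma~\ref{lem:component} this is a finite set of irreducible $\Lc$-submodules. They span $W_a$, since $W_a$ is irreducible. Put $\cV=\bigsqcup_{a\in A}\cV_a$.

For $V\in\cV$, let $\Sigma_V\subset\End(V)$ be the closure of the set of scalar multiples of the operators $g|_V$, $g\in\Lc$. It is closed under multiplication. Let $r_V$ be the least rank of a nonzero element of $\Sigma_V$, and define the \emph{limit set}
\[
L_V=\{\im q:\ q\in\Sigma_V,\ \rk q=r_V\}\subset\Gr_{r_V}(V).
\]
It is compact, being a continuous image of $\{q\in\Sigma_V:\|q\|=1,\ \rk q\le r_V\}$. Its essential property is that
\begin{equation}\label{eq:dichotomy}
p|_E\text{ is zero or injective, for all }p\in\Sigma_V\text{ and }E\in L_V.
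\end{equation}
To see this, write $E=\im q$ with $q\in\Sigma_V$. Then $\dim pE=\rk pq$, which is $0$ or at least $r_V$.

Since $\Lc$ is normal, $h\Sigma_Vh^{-1}=\Sigma_{hV}$ and $hL_V=L_{hV}$ for all $h\in\Lambda$. So $\Lambda$ acts by homeomorphisms on the compact metrizable space
\[
X=\prod_{V\in\cV}L_V,\qquad (hx)_{hV}=hx_V.
\]
The subgroup $\Lc$ acts on each factor separately.

\begin{lem}\label{lem:determinant}
For all $a\in A$ and $x\in X$, the group $H_a$ moves some point of $\Lc x$.
\end{lem}

\begin{proof}
Otherwise $H_a$ preserves each of the subspaces $sx_V$, where $s\in\Lc$ and $V\in\cV_a$. These span $W_a$, so by \eqref{eq:standing} the group $[H_a,H_a]$ is unbounded on one of them, say $E\in L_V$. Choose $h_m\in[H_a,H_a]$ with $\|h_m|_E\|\to\infty$. Along a subsequence, $c_mh_m|_E\to u\neq0$ for some scalars $c_m\to0$. As $h_m$ is a product of commutators of elements preserving $E$, we have $\det(h_m|_E)=1$, and hence $\det u=0$. Write $E=\im q$ with $q\in\Sigma_V$. Then $uq=\lim c_mh_mq$ is a nonzero element of $\Sigma_V$ of rank less than $r_V$, a contradiction.
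\end{proof}

\section{Dynamics}\label{sec:dynamics}

We first show that one sequence, and its inverse, attain all the least ranks at once.

\begin{lem}\label{lem:sequence}
There is a sequence $(g_m)$ in $\Lc$ such that, for each $V\in\cV$ and each sign, $g_m^{\pm1}|_V$ converges projectively to an operator $p_V^\pm$ of rank $r_V$.
\end{lem}

\begin{proof}
Call a sequence $(g_m)$ in $\Lc$ convergent if all the projective limits $p_V^\pm$ exist. Every sequence has a convergent subsequence. Take a convergent sequence for which $\sum_V(\rk p_V^++\rk p_V^-)$ is least, and suppose that one of the ranks is too large. After inverting the sequence if necessary, $\rk p_{V_0}^+>r_{V_0}$ for some $V_0$. By the definition of $r_{V_0}$, there is a convergent sequence $(h_m)$ whose limits $q_V^\pm$ satisfy $\rk q_{V_0}^+=r_{V_0}$. By \eqref{eq:generic}, there is $s\in\Lc$ such that all the operators
\[
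p_V^+\,s\,q_V^+\qquad\text{and}\qquad q_V^-\,s^{-1}p_V^-\qquad(V\in\cV)
\]
are nonzero. They are then the limits of the sequence $(g_msh_m)$. No rank has increased and one has decreased, contrary to our choice.
\end{proof}

Fix such a sequence, and define points $x^\pm\in X$ and closed sets $Y^\pm\subset X$ by
\[
x^\pm=(\im p_V^\pm)_{V\in\cV},\qquad Y^\pm=\{y\in X:\ y_V\subset\ker p_V^\pm\text{ for some }V\in\cV\}.
\]
If $y\notin Y^\pm$, then by \eqref{eq:dichotomy} each $p_V^\pm$ maps $y_V$ isomorphically onto $x_V^\pm$. It follows from \eqref{eq:continuity} that
\begin{equation}\label{eq:contraction}
g_m^{\pm1}y\to x^\pm\quad\text{uniformly for $y$ in compact subsets of }X\setminus Y^\pm.
\end{equation}

\begin{lem}\label{lem:free}
Let $x\in\{x^+,x^-\}$, $a\in A$ and $z\in X$. Then $sx\ne z$ and $asx\ne sx$ for generic $s$.
\end{lem}

\begin{proof}
The equation $sx=z$ says that $sx_V\subset z_V$ for all $V$, and $asx=sx$ says that $s^{-1}as\,x_V\subset x_{aV}$ for all $V$. Both are Zariski closed conditions, so it is enough to show that neither holds on all of $\Lc$. For the first, note that $\Lc$ does not fix $x$, by Lemma~\ref{lem:determinant}.

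For the second, consider $Z=\overline{\Lc x}$. By \eqref{eq:generic}, every $\Lc$-orbit in $X$ contains a point outside $Y^+\cup Y^-$, and so by \eqref{eq:contraction} its closure contains $x$. Thus $Z$ is the smallest non-empty closed $\Lc$-invariant subset of $X$. As $\Lc$ is normal, $Z$ is $\Lambda$-invariant. If $a$ fixed $\Lc x$ pointwise, it would lie in the kernel of the action of $\Lambda$ on $Z$. This kernel would then contain $N_a$, contradicting Lemma~\ref{lem:determinant}.
\end{proof}

We turn to Ozawa's condition \cite[\S8]{Oza}.

\begin{defn}\label{def:php}
Let a group $\Gamma$ act on a set $\Omega$, and let $F\subset\Gamma$ be finite. An \emph{$(F,n,\kappa)$-system} on $\Omega$ consists of elements $\gamma_i\in\Gamma$ and sets $C_i\subset D_i\subset\Omega$, for $1\le i\le n$, such that:
\begin{enumerate}
\item the $2n|F|$ sets $bC_i$ and $b\gamma_i^{-1}(\Omega\setminus D_i)$, where $b\in F$, are pairwise disjoint;
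\item no point lies in more than $\kappa$ of the $2n$ sets $D_i$ and $\gamma_i^{-1}(\Omega\setminus C_i)$.
\end{enumerate}
The group $\Gamma$ has \emph{property $\PHP$} if, for every finite $F\subset\Gamma$ and $\epsilon>0$, its action on itself by left translation has an $(F,n,\epsilon\sqrt n)$-system for all large $n$.
\end{defn}

The next statement is \cite[Theorem~14]{Oza} when $\omega=1$. For general discrete groups and cocycles it is \cite[Theorem~A]{FKOP}, with coefficient algebra $\mathbb C$.

\begin{fact}\label{fact:ozawa}
If $\Gamma\ne\{e\}$ has property $\PHP$, then $C_r^*(\Gamma,\omega)$ is completely selfless, and in particular selfless, for every $\omega\in Z^2(\Gamma,\mathbb T)$.
\end{fact}

\begin{thm}\label{thm:system}
In the setting of Section~\ref{sec:geometry}, let $\kappa=\sum_{V\in\cV}\dim V$. Then the action of $\Lambda$ on $X$ has an $(F,n,2\kappa)$-system for every $n$.
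\end{thm}

\begin{proof}
Choose $s_1^+,\dots,s_n^+,s_1^-,\dots,s_n^-\in\Lc$, one after another, so that:
\begin{enumerate}
\item[(a)] the $2n|F|$ points $bs_i^\pm x^\pm$, where $b\in F$, are distinct;
\item[(b)] for each $V$ and each sign, $s_i^\pm\ker p_V^\mp$ contains no nonzero subspace of the form $V\cap\bigcap_{j\in J}s_j^\pm\ker p_V^\mp$ with $J\subset\{1,\dots,i-1\}$.
\end{enumerate}
This is possible because each new element has to meet finitely many conditions, all of which hold generically: those in (a) by Lemma~\ref{lem:free}, and those in (b) by \eqref{eq:generic}.

Fix a sign. By (b), if we intersect some of the subspaces $s_i^\pm\ker p_V^\mp$ in increasing order of $i$, the dimension drops at each step until it is zero. So a nonzero subspace of $V$ lies in at most $\dim V-1$ of them. A point of $X$ therefore lies in at most $\kappa-1$ of the sets $s_i^\pm Y^\mp$. By (a), it lies in at most $\kappa$ of the compact sets
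\[
B_i^\pm=s_i^\pm\bigl(Y^\mp\cup\{x^\pm\}\bigr),\qquad 1\le i\le n.
\]

Fix a metric on $X$, and let $C_i^\pm\subset D_i^\pm$ be the open $\delta$-neighbourhoods of $s_i^\pm x^\pm$ and of $B_i^\pm$. Take $\delta>0$ so small that the sets $bC_i^\pm$, $b\in F$, are pairwise disjoint, and that for each sign any $\kappa+1$ of the sets $D_i^\pm$ have empty intersection. This can be done by (a) and compactness. Put
\[
\gamma_i=s_i^+\,g_m\,(s_i^-)^{-1}.
\]
The compact set $(s_i^\mp)^{-1}(X\setminus D_i^\mp)$ misses $Y^\pm$. So for large $m$, \eqref{eq:contraction} gives
\[
\gamma_i(X\setminus D_i^-)\subset C_i^+\qquad\text{and}\qquad\gamma_i^{-1}(X\setminus D_i^+)\subset C_i^-
\]
for all $i$. The first inclusion can be rewritten as $\gamma_i^{-1}(X\setminus C_i^+)\subset D_i^-$. Hence the elements $\gamma_i$ and the sets $C_i^+\subset D_i^+$ form the required system.
\end{proof}

\section{Linear groups}\label{sec:linear}

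It remains to produce the data of Section~\ref{sec:geometry}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $F\subset\Gamma$ be finite. We may enlarge it so that $|F|\ge2$. For each $a\in A=F^{-1}F\setminus\{e\}$, choose a representation $\rho_a$ of $\Gamma$, over an algebraically closed field $k_a$, in which the normal closure of $a$ has non-amenable image. Directed unions of amenable groups are amenable, so finitely many conjugates $hah^{-1}$ already generate a group with non-amenable image. Let $\Lambda$ be generated by $F$ and these finitely many elements $h$, for all $a\in A$. Then $\rho_a(N_a)$ is non-amenable, where $N_a$ is the normal closure of $a$ in $\Lambda$.

Take a composition series of $\rho_a|_\Lambda$. The matrices that preserve it and act trivially on all its factors form a nilpotent group, so $N_a$ has non-amenable image on one of the factors. Replace $\rho_a$ by that factor, an irreducible representation $\Lambda\to\GL_{d_a}(k_a)$. Let $\Lc$ be the identity component for the new family $(\rho_a)_{a\in A}$, and let $H_a=N_a\cap\Lc$. Since $N_a/[H_a,H_a]$ is virtually abelian, $\rho_a([H_a,H_a])$ is non-amenable, and so infinite.

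As $\Lambda$ is finitely generated, the entries of $\rho_a(\Lambda)$ lie in a finitely generated subring $R_a\subset k_a$. By Fact~\ref{fact:BG}, we can embed $R_a$ in a local field $\K_a$ so that the entries of $\rho_a([H_a,H_a])$ form an unbounded set. This makes $W_a=\K_a^{d_a}$ a representation of $\Lambda$.

By Burnside's theorem, an irreducible group of matrices over an algebraically closed field spans the full matrix algebra. So $\rho_a(\Lambda)$ contains $d_a^2$ linearly independent matrices. Their independence is the non-vanishing of a determinant in $R_a$, and hence persists over $\K_a$. Thus $W_a$ is irreducible. Moreover, $k_a$ and $\K_a$ both extend the fraction field of $R_a$, so the families $(\rho_a)$ and $(W_a)$ define the same Zariski topology and the same $\Lc$. Therefore \eqref{eq:standing} holds.

Theorem~\ref{thm:system} now gives an $(F,n,2\kappa)$-system on a $\Lambda$-space $X$ for every $n$, with $\kappa$ independent of $n$. Since $\Lambda$ acts freely on $\Gamma$ by left translation, there is a $\Lambda$-equivariant map $\Gamma\to X$. Taking preimages gives an $(F,n,2\kappa)$-system on $\Gamma$. Finally, for any $\epsilon>0$ we have $2\kappa\le\epsilon\sqrt n$ for all large $n$.
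\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (4) holds, then Theorem~\ref{thm:general} applies with $\rho$ any faithful representation, and Fact~\ref{fact:ozawa} gives (1). Condition (1) implies (2) and (3) by \cite[Theorem~3.1]{Rob25}.

The remaining implications are classical (see \cite{dlH}). If $N$ is an amenable normal subgroup, the quotient map induces a unital $*$-homomorphism $\pi:C_r^*(\Gamma)\to C_r^*(\Gamma/N)$. Suppose that $a\in N\setminus\{e\}$. Then $0\ne\lambda(a)-1\in\ker\pi$, so (2) fails. The canonical trace of $C_r^*(\Gamma/N)$ pulls back to a tracial state with value $1$ at $\lambda(a)$, where the canonical trace of $C_r^*(\Gamma)$ vanishes. So (3) fails as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
The first assertion combines Theorem~\ref{thm:general} with Fact~\ref{fact:ozawa}. For the second, a nontrivial normal subgroup of $\Gamma$ has a nontrivial projection $N$ to some $\bG_v(\K_v)\le\GL_d(\K_v)$, and it suffices to show that $N$ is not amenable.

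A nontrivial subgroup of $\bG_v(\K_v)$ that is normalized by a Zariski dense subgroup is itself Zariski dense. Indeed, its Zariski closure is a normal $\K_v$-subgroup of the adjoint $\K_v$-simple group $\bG_v$. Applying this twice, we find that $N$ is Zariski dense and has no nontrivial solvable normal subgroup.

By \cite[Theorems~1 and~2]{Tits}, an amenable linear group has a solvable normal subgroup whose quotient is finite in characteristic zero, and locally finite in positive characteristic. Suppose that $N$ is amenable. Then either $N$ is finite, or $N$ is locally finite and $\K_v\cong\mathbb F_q(\!(t)\!)$. In the latter case the eigenvalues of each $g\in N$ are roots of unity of degree at most $d$ over $\K_v$, so they lie in $\mathbb F_{Q}$ with $Q=q^{d!}$. Then $g^{Q-1}$ is unipotent and $g^{(Q-1)q^d}=1$. In both cases $N$ has finite exponent. By density so does $\bG_v$, which is impossible as $\bG_v$ contains a nontrivial torus.
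\end{proof}

\smallskip
\noindent\textit{Remark.}
The group $\Lambda$ in the proof of Theorem~\ref{thm:general} is allowed to have a nontrivial amenable radical, since only the elements of $A$ need to act nontrivially on $X$. It is also allowed to be Zariski disconnected, since elements outside $\Lc$ may permute the factors of $X$. This is why the proof needs no permanence result for selflessness under finite extensions. The Tits alternative enters only in checking that the $S$-adic groups satisfy the hypothesis of Theorem~\ref{thm:general}, and plays no part in Theorem~\ref{thm:main}.

\begin{thebibliography}{BKKO17}

\bibitem[AMS95]{AMS}
H.~Abels, G.~A. Margulis and G.~A. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. \textbf{91} (1995), 1--30.

\bibitem[AGKP25]{AGKP}
T.~Amrutam, D.~Gao, S.~Kunnawalkam Elayavalli and G.~Patchell, \emph{Strict comparison in reduced group $C^*$-algebras}, Invent. Math. \textbf{242} (2025), 639--657.

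\bibitem[Bel26]{Bell}
J.~Bell, \emph{Virtual $C^*$-selflessness}, arXiv:2612.03516.

\bibitem[BQ16]{BQ}
Y.~Benoist and J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem[BG07]{BG}
E.~Breuillard and T.~Gelander, \emph{A topological Tits alternative}, Ann. of Math. (2) \textbf{166} (2007), 427--474.

\bibitem[BKKO17]{BKKO}
E.~Breuillard, M.~Kalantar, M.~Kennedy and N.~Ozawa, \emph{$C^*$-simplicity and the unique trace property for discrete groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 35--71.

\bibitem[FKOP26]{FKOP}
F.~Flores, M.~Klisse, M.~\'O~Cobhthaigh and M.~Pagliero, \emph{Pureness and stable rank one for reduced twisted group $C^*$-algebras of certain group extensions}, arXiv:2601.19758.

\bibitem[GM89]{GM}
I.~Ya. Gol'dsheid and G.~A. Margulis, \emph{Lyapunov indices of a product of random matrices}, Russian Math. Surveys \textbf{44} (1989), no.~5, 11--71.

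\bibitem[dlH07]{dlH}
P.~de~la Harpe, \emph{On simplicity of reduced $C^*$-algebras of groups}, Bull. Lond. Math. Soc. \textbf{39} (2007), 1--26.

\bibitem[Oza25]{Oza}
N.~Ozawa, \emph{Proximality and selflessness for group $C^*$-algebras}, arXiv:2508.07938.

\bibitem[Rob25]{Rob25}
L.~Robert, \emph{Selfless $C^*$-algebras}, Adv. Math. \textbf{478} (2025), 110409.

\bibitem[Rob26]{Rob26}
L.~Robert, \emph{Strict comparison and selflessness}, arXiv:2609.15776.

\bibitem[STW25]{STW}
C.~Schafhauser, A.~Tikuisis and S.~White, \emph{Nuclear $C^*$-algebras: 99 problems}, arXiv:2506.10902.

\bibitem[Tit72]{Tits}
J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem[Vig26]{Vig}
I.~Vigdorovich, \emph{Selfless reduced $C^*$-algebras of linear groups}, Proc. Lond. Math. Soc. (3) \textbf{133} (2026), e70180; arXiv:2602.10616.

\end{thebibliography}

\end{document}
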